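\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Gap}{Gap}

\begin{document}

\title[Slow fictitious play]{Karlin's conjecture fails with three strategies and for alternating fictitious play}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karlin conjectured that fictitious play approaches equilibrium in zero-sum games at the rate $O(t^{-1/2})$. The known counterexamples use simultaneous moves, and those without ties need at least six strategies per player, even when initial scores are allowed. We show that, with arbitrary initial scores, the exact threshold is three, for both simultaneous and alternating moves. Karlin's rate holds if one player has two strategies. If one player has three, the slowest rate is $t^{-1/3}$, and it occurs without ties. From zero initial scores, four strategies suffice. We also prove that Brown's original alternating process, started from zero scores and with no ties after the first move, can converge at the rate $t^{-1/k}$ for every integer $k\ge2$.
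\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a zero-sum matrix game one player chooses a row, the other chooses a column, and the second pays the corresponding entry to the first. Suppose that the game is repeated, and that each player keeps a \textit{score} for each strategy, to which is added whatever that strategy would have yielded against the opponent's move. In \textit{fictitious play} both players always choose a strategy with the best score. There are two ways of organizing a round:
\begin{itemize}
\item[(S)] \textit{simultaneous} play, where both choose and then both update their scores; and
\item[(A)] \textit{alternating} play, where the column player records the current row before choosing.
\end{itemize}
The process is due to G. Brown~\cite{Brown}, whose original version is the alternating one (see~\cite{Berger}). Its error after $t$ rounds is measured by the duality gap $\Gap_t$ of the empirical frequencies.

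J. Robinson~\cite{Rob} proved that $\Gap_t\to0$ under both rules, allowing the scores to start from nonzero vectors. H. Shapiro~\cite{Sha} extracted from her argument the rate $O(t^{-1/(m_1+m_2-2)})$ for $m_1\times m_2$ games, and S. Karlin~\cite{Kar} conjectured the rate $O(t^{-1/2})$.

For simultaneous play, Karlin's rate is known for diagonal games with lexicographic tie-breaking~\cite{ALaiW} and for symmetric play in weighted Rock-Paper-Scissors games~\cite{LPSW}. In general it is false. C. Daskalakis and Q. Pan~\cite{DP} obtained the rate $t^{-1/k}$ for the $k\times k$ identity matrix by breaking ties adversarially. Y. Wang~\cite{Wang} found the first counterexample without ties. It has rate $t^{-1/3}$ and size $9\times9$, or $10\times10$ if the scores must start from zero. J. Abernethy, J. Lazarsfeld and A. Wibisono~\cite{ALW} then obtained every rate $t^{-1/k}$ without ties. They also report an example with rate $t^{-1/3}$ and six recurrent strategies per player, which is $7\times7$ from zero scores. They ask how the worst rate depends on the size of the game and which properties of a game guarantee Karlin's rate.

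Much less is known about alternating play. Alternation speeds up other learning rules in zero-sum games~\cite{BGP,NK}. For a form of alternating fictitious play there is a regret lower bound of order $\sqrt t$~\cite{LPSS}, which is compatible with Karlin's rate. To our knowledge, the conjecture has remained open for Brown's process.

Our first result finds the least number of strategies with which Karlin's rate can fail in the absence of ties.

\begin{thm}\label{th:main}
The following holds for each of the rules (S) and (A).
\begin{enumerate}
\item If one player has at most two strategies, then $\Gap_t=O(t^{-1/2})$. If one player has three strategies, then $\Gap_t=O(t^{-1/3})$. Here initial scores and tie-breaking are arbitrary, and the constants depend on the game and the initial scores.
\item There are a rational $3\times567$ game and initial scores for which every best response is unique and $\Gap_t=\Theta(t^{-1/3})$.
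\item There are a rational $4\times568$ game and a play from zero scores for which every best response after the first round is unique and $\Gap_t=\Theta(t^{-1/3})$.
\end{enumerate}
\end{thm}

The threshold is therefore exactly three in Robinson's formulation. For zero initial scores the theorem places it at three or four, and we do not decide which. We have not tried to minimize the number of columns.

Our second result says that alternation does not guarantee any polynomial rate.

\begin{thm}\label{th:alt}
For every integer $k\geq2$ there are a rational game and an alternating play from zero scores for which every best response after the first round is unique and $\Gap_t=\Theta(t^{-1/k})$.
\end{thm}

A tie in the first round is unavoidable when all scores vanish. Listing the opening strategies first, both theorems apply to lexicographic tie-breaking.

As in~\cite{DP,Wang,ALW}, slow convergence comes from running an inner spiral for a long time and then resetting it. Our constructions are made in continuous time, where fictitious play is a piecewise linear Hamiltonian flow (see~\cite{OvS}), with a constant delay at some of the switches. Two devices bring them back to discrete time. The first is a finite family of columns that reproduces a switch at a non-integer time without rounding error. The second is a short forced exchange of moves that lets an alternating column player imitate the row player.

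Section~\ref{sec:prelim} fixes notation and defines the game with three rows. In Section~\ref{sec:reduc} we reduce its dynamics to continuous time, and in Section~\ref{sec:poinc} we compute an orbit of a Poincar\'e map. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, using upper bounds from Appendix~\ref{sec:upper}. Section~\ref{sec:alt}, which needs only Section~\ref{sec:fp}, proves Theorem~\ref{th:alt}. Section~\ref{sec:concl} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fictitious play}\label{sec:fp}
Let $A\in\Rr^{m_1\times m_2}$. Put $\sigma=0$ for rule (S) and $\sigma=1$ for rule (A). A \textit{play} with initial scores $u_0\in\Rr^{m_1}$ and $v_0\in\Rr^{m_2}$ is a sequence $(i_t,j_t)_{t\geq0}$ such that
\begin{align*}
i_t&\in\argmax_i u_t(i), & v_{t+1}&=v_t+A^\top e_{i_t},\\
j_t&\in\argmin_j v_{t+\sigma}(j), & u_{t+1}&=u_t+Ae_{j_t}.
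\end{align*}
It is \textit{strict} if all these maximizers and minimizers are unique. Its \textit{height} is $H_t=\max u_t-\min v_t$, and its duality gap is
\begin{equation}\label{gap}
\Gap_t=\frac{\max(u_t-u_0)-\min(v_t-v_0)}{t}=\frac{H_t+O(1)}{t}.
\end{equation}
Initial scores can be traded for one strategy per player. For rule (S) this observation is due to Wang~\cite{Wang}.

\begin{lem}\label{lem:setup}
Given a strict play, one can add a row and a column to the game so that a play from zero scores, under the same rule, has unique best responses after the first round and height $H_{t-1}+O(1)$ at time $t$.
\end{lem}

\begin{proof}
Choose a positive integer $M$ such that all entries of $A$, $u_0$, $v_0$ are at most $M/4$ in absolute value, and set
$$
A_{0j}=v_0(j)-M,\qquad A_{i0}=u_0(i)+2M,\qquad A_{00}=-2\sigma M.
$$
Let the first round be $(0,0)$. This is allowed when $\sigma=1$ as well, because column $0$ is then the best response to row $0$. Row $0$ is strictly dominated, so it is never optimal again. At each later decision of the column player, some number $r\geq\sigma$ of old rows has been recorded. The score of column $0$ then exceeds every other score by at least $(3/4-2\sigma+3r/2)M>0$. The old scores are those of the given play, shifted by $2M$ and $-M$.
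\end{proof}

\subsection{A game with three rows}
Let $c=(0,102,-3)$ and
\begin{align*}
f_0&=(-1,1,-1), & \kappa_0&=52, & L_0&=1,\\
f_1&=(2,1,-154), & \kappa_1&=\tfrac25\cdot\tfrac{154}{155}, & L_1&=154,\\
f_2&=(7,1,-409), & \kappa_2&=\tfrac35\cdot\tfrac{409}{410}, & L_2&=409.
\end{align*}
Given $g^0\in\Rr^3$, define $g_j(x)=g_j^0+f_j\cdot x$ for $j=0,1,2$. To each label $\varphi\in[0,1]^3$ we attach a column and an initial score,
$$
c(\varphi)=c-\sum_j\kappa_j\varphi_jf_j,\qquad
v_0(\varphi)=\sum_j\kappa_j\Big(\tfrac{L_j}{2}\big(\varphi_j-\tfrac12\big)^2-\varphi_jg_j^0\Big).
$$
If $x\in\Zz^3$ counts the rows played so far, the score of this column is
$$
c\cdot x+\sum_j\kappa_j\Big(\tfrac{L_j}{2}\big(\varphi_j-\tfrac12\big)^2-\varphi_jg_j(x)\Big).
$$
This is strictly convex in $\varphi$, and its unique minimizer $\varphi(x)$ is given by
\begin{equation}\label{ramp}
\varphi_j(x)=\min\Big\{1,\max\Big\{0,\frac12+\frac{g_j(x)}{L_j}\Big\}\Big\}.
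\end{equation}
Since $g_j(\Zz^3)\subset g_j^0+\Zz$, only finitely many labels arise in this way. These are the columns of our game.

\section{Reduction to continuous time}\label{sec:reduc}

Consider a path $x(\tau)$ in $\Rr^3$, with $x(0)=0$, and integers $0=t_0<t_1<\cdots$ such that $x'$ is a constant basis vector on each \textit{leg} $(t_l,t_{l+1})$. If $x'=e_i$ we say that row $i$ is being played. Let $\chi_j(\tau)$ be $1$ if $g_j(x(\tau))>0$ and $0$ otherwise, and let $U(\tau)\in\Rr^3$ be a solution of
$$
U'=c(\chi_0,\chi_1,\chi_2).
$$
A \textit{crossing} is a time at which some $g_j$ vanishes. We call $(x,U)$ a \textit{relaxed play} if the following holds.
\begin{itemize}
\item[(R1)] There are \textit{delays} $\delta_l\in(\frac16,\frac12)$ such that, for $l\ge1$, the row played on $(t_l,t_{l+1})$ is the unique largest coordinate of $U$ on $(t_l-\delta_l,t_{l+1}-\delta_{l+1})$.
\item[(R2)] We have $|g_j(x(t_l))|\to\infty$ for every $j$. Along the crossings, the lead of the current row over the other coordinates of $U$ tends to infinity.
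\item[(R3)] The functions $g_1$ and $g_2$ vanish only while row $2$ or row $3$ is played.
\end{itemize}
Put $\lambda=3$ if $\sigma=0$ and $\lambda=1$ if $\sigma=1$.

\begin{lem}\label{lem:reduc}
Let $(x,U)$ be a relaxed play. Discard sufficiently many initial legs, and redefine the origin of time, $x$ and $g^0$ accordingly. Then the game defined by $\lambda g^0$ has a strict play with row counts $x_t=\lambda x(t/\lambda)$ and row scores $u_t=\lambda U(t/\lambda)+O(1)$.
\end{lem}

\begin{proof}
Replace $g^0$, $x(\tau)$, $U(\tau)$ by $\lambda g^0$, $\lambda x(\tau/\lambda)$, $\lambda U(\tau/\lambda)$. This preserves all the conditions, except that now
\begin{equation}\label{delay}
\tfrac12-\sigma<\delta_l<\tfrac32-\sigma.
\end{equation}
Let $i_t$ be the row played on $(t,t+1)$, let $j_t=\varphi(x(t+\sigma))$, and let $u_0=U(\sigma-\frac12)$. The discarded part of the path defines $U$ at negative times. By~\eqref{ramp}, each $j_t$ is the unique best response. It remains to check the rows.

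We claim that the difference
$$
\sum_{s=0}^{t-1}\varphi_j(x(s+\sigma))-\int_{\sigma-1/2}^{t+\sigma-1/2}\chi_j(\tau)\,d\tau
$$
is bounded, and vanishes unless $t$ is within distance $300$ of a crossing. By (R2), we may assume that each crossing $\tau_0$ of $g_j$ lies far inside a leg. Away from these crossings $\varphi_j=\chi_j$ is locally constant. Near $\tau_0$, the function $\varphi_j$ passes linearly between $0$ and $1$ on an interval of length $r=L_j/|f_j(i)|$ centred at $\tau_0$, where $i$ is the current row. By (R3), $r$ is an integer.

If $r=1$, the value of $\varphi_j$ at an integer $s$ is exactly the integral of $\chi_j$ over $[s-\frac12,s+\frac12]$. In general, a ramp of length $r$ is the average of $r$ ramps of length $1$ whose centres have mean $\tau_0$. Hence a completed ramp contributes nothing to the difference, and the claim follows.

Thus $u_t=U(t+\sigma-\frac12)+O(1)$, with no error away from the crossings. If $t_l\leq t\leq t_{l+1}-1$, then~\eqref{delay} gives
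$$
t_l-\delta_l<t+\sigma-\tfrac12<t_{l+1}-\delta_{l+1}.
$$
So $i_t$ is the unique best response, by (R1) away from the crossings and by (R2) near them.
\end{proof}

\section{Poincar\'e map}\label{sec:poinc}

We now construct a relaxed play. Let $b$ and $y$ be affine functions of $x$ with gradients $(-1,1,-1)$ and $(-1,0,51)$. Their initial values will be integers. Choose $g^0$ so that
$$
g_0=b-\tfrac{9}{104},\qquad g_1=b-3y+\tfrac12,\qquad g_2=b-8y+\tfrac12.
$$
The row scores matter only through $a=(U_2-U_1)/2$ and $d=(U_3-U_2)/2$, which satisfy
\begin{align}
a'&=51-52\chi_0+\tfrac12\kappa_1\chi_1+3\kappa_2\chi_2,\label{a}\\
d'&=-\tfrac{105}{2}+52\chi_0+\tfrac{154}{5}\chi_1+\tfrac{1227}{10}\chi_2,\label{d}\\
(a+d)'&=-\tfrac32+78\kappa_1\chi_1+208\kappa_2\chi_2.\label{ad}
\end{align}
Let $\delta=51/104$. The next lemma describes the inner spiral.

\begin{lem}\label{lem:spiral}
Suppose that $\chi_1=\chi_2=0$ throughout, and start from $(b,a)=(51i+30,-\delta)$, with $i\geq0$ an integer. Playing row $1$ for time $52i+31$ leads to $(-i-1,51\delta)$. Playing row $2$ afterwards leads to $(51(i+1)+30,-\delta)$. On each of these legs, $a$ vanishes only at time $\delta$ before the end, and $|a|\geq51i$ at the crossing.
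\end{lem}

\begin{proof}
By~\eqref{a}, $a'=-1$ if $b>\frac9{104}$ and $a'=51$ otherwise. The values of $a$ at the ends of the two legs are therefore
\begin{align*}
-\delta-\big(51i+30-\tfrac9{104}\big)+51\big(i+1+\tfrac9{104}\big)&=51\delta,\\
51\delta+51\big(i+1+\tfrac9{104}\big)-\big(51i+81-\tfrac9{104}\big)&=-\delta.
\end{align*}
In each line the first two terms give the value at the crossing. The position of the zero follows from the final slope.
\end{proof}

Our section consists of the states at which row $3$ is abandoned. Let $R_n=26n^2-119n+1$, and let $S_n$ be the state
$$
b=306n-1403,\quad y=51(R_n+n)-221,\quad a=51n-556-\delta,\quad d=-\tfrac18.
$$
From now on $n$ is large and $N=n+1$. The $n$-th \textit{cycle} starts at $S_n$ and has three stages:
\begin{itemize}
\item[(I)] for $i=7n-39,\ldots,10n-40$, play row $2$ until $b=51i+30$ and then row $1$ until $b=-i-1$;
\item[(II)] play row $2$ until $b=R_N+306N-1403$;
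\item[(III)] play row $3$ for time $R_N$.
\end{itemize}
All legs have positive integer length.

\begin{lem}\label{lem:return}
The $n$-th cycle lasts $102R_n+2R_N+204$ and ends at $S_N$.
\end{lem}

\begin{proof}
Row $1$ is played for a total time
$$
\sum_{i=7n-39}^{10n-40}(52i+31)=3n(442n-2023)=51(R_n-1).
$$
Hence $y=51N-221$ in stage (II), and the final values of $b$ and $y$ are those of $S_N$. Since $b$ increases by $306$ over the cycle, row $2$ is played for time $51(R_n-1)+R_N+306$. This gives the duration.

The functions $g_1$ and $g_2$ increase under rows $1$ and $2$, and they are negative at the end of stage (I). So $\chi_1=\chi_2=0$ in that stage. At the end of stage (II) they take the values
$$
V_1=R_N+153N-\tfrac{1479}{2},\qquad V_2=R_N-102N+\tfrac{731}{2},
$$
and they are negative again at the end of stage (III). Thus, for $j=1,2$, we have $\chi_j=1$ during the last $V_j$ units of stage (II) and the first $V_j/L_j$ units of stage (III). Integrating over the cycle,
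\begin{equation}\label{on}
\kappa_1\int\chi_1=\tfrac25V_1,\qquad \kappa_2\int\chi_2=\tfrac35V_2.
\end{equation}

The first leg lasts $51n-556$ and ends with $a=-\delta$, so Lemma~\ref{lem:spiral} applies to stage (I). It also shows that $a+b=51(10N-49)+30-\delta$ when $g_0$ vanishes in stage (II). From then on $\chi_0=1$. By~\eqref{a} and~\eqref{on}, the remaining change of $a+b$ is
$$
-2R_N+\tfrac15V_1+\tfrac95V_2=-153N+510.
$$
The final value of $a+b$ is $357N-1959-\delta$, and so the final value of $a$ is $51N-556-\delta$.

Finally, $R_N-R_n=52N-145$. By~\eqref{ad} and~\eqref{on}, the change of $a+d$ over the cycle is
\begin{multline*}
-\tfrac32(102R_n+2R_N+204)+\tfrac{156}{5}(V_1+4V_2)\\
=153(R_N-R_n)-7956N+22236=51.
\end{multline*}
As $a$ also changes by $51$, the final value of $d$ is $-\frac18$.
\end{proof}

\begin{prop}\label{prop:relaxed}
For $n_0$ large, the cycles $n\geq n_0$ form a relaxed play.
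\end{prop}

\begin{proof}
Condition (R3) was seen in the preceding proof. Each $|g_j|$ is at least a constant times $n$ at the end of every leg of the $n$-th cycle. For $j=1,2$ in stage (I), it suffices by monotonicity to check this at the end of the stage.

We first follow $d$. By~\eqref{d}, $d'\leq-\frac12$ while $\chi_1=0$, and $d'>0$ while $\chi_1=1$. Moreover, $d'=153$ while $\chi_2=1$, which is the case for a time of order $n^2$ on both sides of the end of stage (II). The change of $d$ in stage (III) is
$$
-\tfrac12R_N+\tfrac15V_1+\tfrac3{10}V_2=-\tfrac{153}{4},
$$
so $d=\frac{305}{8}$ when this stage begins. Hence $d$ becomes positive at time $\frac{305}{1224}$ before the end of stage (II), becomes negative at time $\frac14$ before the end of stage (III), and has no other zeros. Also, $|d|$ is at least a constant times $n$ at every crossing.

Next we follow $a$. Lemma~\ref{lem:spiral} describes it until $g_0$ vanishes in stage (II), when $a=510n+O(1)$. During the following $408n+O(1)$ units of time, until $g_2$ vanishes, we have $a'\geq-1$. Then $a$ increases while $\chi_2=1$, and afterwards it decreases to $51n+O(1)$. So $a\geq50n$ on this entire part of the cycle.

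The largest coordinate of $U$ is therefore the third when $d>0$. When $d<0$, it is the second if $a>0$ and the first if $a<0$. This proves (R1) with the delays $\frac{51}{104}$, $\frac{305}{1224}$ and $\frac14$, all of which lie in $(\frac16,\frac12)$. The bounds on $|a|$ and $|d|$ at the crossings complete (R2).
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

If the player with few strategies is the row player, item (1) follows from~\eqref{gap} and Lemma~\ref{lem:upper}. Otherwise we replace $A$ by $-A^\top$. Under rule (A), this uses the fact that $(j_t,i_{t+1})$ is an alternating play of $-A^\top$ with initial scores $(-v_1,-u_0)$.

For item (2), apply Lemma~\ref{lem:reduc} to the relaxed play of Proposition~\ref{prop:relaxed}. The three ramps~\eqref{ramp} are traversed at different times, so the labels in use have one of the forms $(\varphi_0,0,0)$, $(1,\varphi_1,0)$ and $(1,1,\varphi_2)$. At integer times $g_0\in\Zz-\frac{9\lambda}{104}$ and $g_1,g_2\in\Zz+\frac12$. This leaves $3+155+409=567$ columns, and we delete the others.

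We compute the height at the time $t=T_n$ that corresponds to $S_n$. The probability vector $p=(51,52,1)/104$ is orthogonal to every $f_j$, so all columns pay $\mu=p\cdot c=5301/104$ against it. Since $a$ and $d$ are $O(n)$,
$$
\max u_t=p\cdot u_t+O(n)=\mu t+O(n).
$$
The best column is $c(1,0,0)=(52,50,49)$, and
$$
(52,50,49)=\mu(1,1,1)-\tfrac{101}{104}(-1,1,-1)-\tfrac{6}{104}(-1,0,51).
$$
Hence $\min v_t=\mu t-\lambda(101b+6y)/104+O(1)$, with $b$ and $y$ evaluated at $S_n$. Together with Lemma~\ref{lem:return}, this yields
$$
H_{T_n}=\tfrac{153}{2}\lambda n^2+O(n),\qquad T_n=\tfrac{2704}{3}\lambda n^3+O(n^2).
$$
The increments of $H_t$ are bounded, and they vanish when $i_t=i_{t+1}$ and $j_{t-1}=j_t=j_{t+1}$. A cycle contains $O(n)$ changes of row or column, so $H_t=H_{T_n}+O(n)$ throughout it. Therefore $H_t=\Theta(t^{2/3})$, and item (2) follows from~\eqref{gap}. Item (3) follows from Lemma~\ref{lem:setup}. \qed

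\section{Arbitrarily slow alternating play}\label{sec:alt}

The examples in~\cite{Wang,ALW} are skew-symmetric games in which both players make the same moves. Alternation destroys this symmetry. We first show how to restore it for a class of paths with isolated switches, and then construct slow paths in that class.

\subsection{Imitation}
Let $B$ be a rational skew-symmetric matrix. Let $i(\tau)$, $\tau\geq0$, be a left-continuous step function with values in its index set, and let $U'=Be_{i(\tau)}$ with $U(0)$ rational. We call this a \textit{delayed path} if the following holds.
\begin{itemize}
\item[(D1)] The switching times are rational, with a common denominator.
\item[(D2)] At a switch from $i$ to $j$ at time $\tau$ we have $B_{ji}>0$, and the number $\gamma_{ij}=U_j(\tau)-U_i(\tau)$ is nonnegative and depends only on $(i,j)$. The interval $[\tau-\gamma_{ij}/B_{ji},\tau]$ is the \textit{window} of the switch.
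\item[(D3)] The windows are disjoint subsets of $(0,\infty)$. In the window of a switch from $i$ to $j$, all coordinates other than $U_i,U_j$ are smaller than $U_i$. Outside the windows, $U_{i(\tau)}$ is the unique largest coordinate.
\item[(D4)] If $\gamma_{ij}>0$, then $j\neq i(0)$ and every switch to $j$ comes from $i$.
\end{itemize}
The function $h(\tau)=U_{i(\tau)}(\tau)$ is constant between switches and jumps by $\gamma_{ij}$ at a switch. It equals $\max U(\tau)+O(1)$.

\begin{lem}\label{lem:imitate}
For every delayed path there are a rational game, constants $C,\lambda>0$, and a strict alternating play with rational initial scores such that $H_t=Ch(t/\lambda)+O(1)$.
\end{lem}

\begin{proof}
Multiply $B$ and $U$ by a positive integer, and then replace $U(\tau)$ by $\lambda U(\tau/\lambda)$ for a suitable $\lambda$. We may thus assume that $B$ and $U(0)$ are integral and that the windows have endpoints in $3\Zz$. Let $i_t$ be the value of $i(\cdot)$ on $(t,t+1)$.

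The \textit{block} of a switch from $i$ to $j$ with window $[s,s']$ consists of the rounds $s-1,\ldots,s'$. Its length $L\geq2$ depends only on $(i,j)$. We have $i_t=i$ in the first $L-1$ rounds and $i_t=j$ in the last one. Distinct blocks are disjoint.

Both players receive the same strategies, each carrying a probability vector $m$. There is a \textit{plain} strategy with $m=e_i$ for each $i$. For each switch type $(i,j)$ there are \textit{special} strategies $(i,j,r)$, $1\leq r\leq L$, with
$$
m_1=(1-\theta)e_i+\theta e_j,\qquad m_L=\theta e_i+(1-\theta)e_j,\qquad m_r=e_i\ \text{ otherwise}.
$$
Here $\theta>0$ is a small rational number. Notice that $\sum_rm_r=(L-1)e_i+e_j$.

A row with vector $m$ earns $m^\top Bm'$ against a column with vector $m'$. For row $(i,j,r)$ against column $(i,j,r')$ we subtract $M\Delta_{rr'}$, where $M$ is a large integer and $\Delta$ is the Laplacian of the path with $L$ vertices. Thus
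\begin{equation}\label{lap}
\Delta(e_1+\cdots+e_r)=\begin{cases}e_r-e_{r+1},&r<L,\\0,&r=L.\end{cases}
\end{equation}
The initial score of a row is $m\cdot U(0)+\rho$, and that of a column is $-m\cdot U(0)-\rho'$. For plain strategies $\rho=\rho'=0$. For special strategies $\rho=\rho'=-M/2$, with the two exceptions
$$
\rho(i,j,1)=\theta\big(B_{ji}+\tfrac12\big),\qquad \rho'(i,j,L)=\theta\big(\gamma_{ij}+B_{ji}+\tfrac12\big).
$$

We claim that both players choose the plain strategy $i_t$ outside the blocks and $(i,j,r)$ in round $r$ of a block of type $(i,j)$. We argue by induction, and change the sign of the column scores so that both players maximize. There are three kinds of decision.

\begin{enumerate}
\item \textit{The opponent has played a nonempty proper part of a block.} By~\eqref{lap}, the prescribed strategy has a net bonus of $M/2$, and no other strategy has a positive multiple of $M$. Apart from these terms, the prescribed score is within $O(1)$ of $\max U(t)$, and all scores are at most $\max U(t)+O(1)$. These bounds are independent of $M$, so the prescribed strategy is the unique best response.

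\item \textit{The row player moves outside the blocks or in the first round of a block.} The scores are exactly $m\cdot U(t)+\rho$, and $i=i_t$ leads in $U(t)$ by at least $1$. For small $\theta$, the only rivals of the plain strategy $i$ are the strategies $(i,j,1)$. Such a rival exceeds it by
$$
\theta\big(U_j(t+1)-U_i(t+1)+\tfrac12\big).
$$
By (D3) and integrality, this is positive if a block of type $(i,j)$ starts in round $t$, and negative otherwise.

\item \textit{The column player moves outside the blocks or in the last round of a block.} The scores are exactly $m\cdot U(t+1)+\rho'$, and $j=i_t$ leads in $U(t+1)$ by at least $1$. The only rivals of the plain strategy $j$ are the strategies $(i,j,L)$. Such a rival exceeds it by
$$
\theta\big(\gamma_{ij}+\tfrac12-U_j(t)+U_i(t)\big).
$$
This is positive if the path switches from $i$ to $j$ at time $t$. It is negative later in the same run of $j$, because $U_j-U_i$ grows by $B_{ji}\geq1$ per round. If the current run of $j$ was not entered from $i$, then $\gamma_{ij}=0$ by (D4), and $U_j-U_i\geq1$ from the start of the run by (D3). The expression is again negative.
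\end{enumerate}
This proves the claim and strictness. Finally, $H_t=2\max U(t)+O(1)$.
\end{proof}

\subsection{Clocks}
Let $(V,\omega)$ be a symplectic vector space over $\Qq$. A finite family of strategies $(a_i,o_i)\in V\times\Qq$ defines
$$
B_{ij}=\omega(a_i,a_j),\qquad U_i=\omega(a_i,z)+o_i,\qquad z'=a_{i(\tau)}.
$$
We adapt the polynomial clocks of~\cite{ALW}. As in~\cite{DP}, the inner path will be restarted from a fixed state. A delayed path of the above form, with $h(0)=0$, is a \textit{clock of order $\ell$} if there are rational times $0=T(0)<T(1)<\cdots$ and positive rationals $\alpha,\beta,\eta$ such that:
\begin{itemize}
\item[(C1)] each $T(n)$ lies outside the windows;
\item[(C2)] $Z(n)=z(T(n))$ is a polynomial of degree at most $\ell$, and $\omega$ vanishes on the span of its nonconstant coefficients;
\item[(C3)] $F(n)=h(T(n))$ is a polynomial of degree $\ell$ (zero if $\ell=0$), and
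$$T(n+1)-T(n)=\alpha F(n)+\beta F(n+1)+\eta;$$
\item[(C4)] $\beta\,(F(n)-h(\tau))<T(n)-\tau$ whenever $0\leq\tau<T(n)$.
\end{itemize}

A \textit{shear} is a map $z\mapsto z+\nu(\omega(v,z)+o)v$ with $v\in V$, $o\in\Qq$ and a rational \textit{strength} $\nu>0$. For fixed $(v,o)$, strengths add under composition.

\begin{lem}\label{lem:shear}
Every affine symplectic map of $V$ is a composition of shears.
\end{lem}

\begin{proof}
The symplectic group is generated by transvections~\cite[Ch.~III]{Artin}, that is, by linear shears and their inverses. Given the linear shear $X$ along $v\neq0$ with strength $\nu$, choose $v'$ with $\omega(v,v')=1/\nu$, and let $X'$ be the linear shear along $v'$ with the same strength. Then $Xv'=v'+v$ and $X'v=v-v'$, so $(XX')^6=\mathrm{id}$. Hence $X^{-1}$ is a composition of shears. Composing it with the shear given by $(v,o,\nu)$ yields the translation by $\nu ov$.
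\end{proof}

\begin{prop}\label{prop:clock}
There is a clock of every order $\ell\geq0$.
\end{prop}

\begin{proof}
For $\ell=0$ take $V=0$, a single strategy, $T(n)=n$ and $\alpha=\beta=\eta=1$. Given a clock of order $\ell$, we construct one of order $\ell+1$.

\textit{Step 1: the reset map.} Let $P(n)=(n,n^2,\ldots,n^\ell,0,\ldots,0)$ in the standard symplectic space $\Qq^{2\ell}$, where $\omega$ vanishes on the span of the first $\ell$ basis vectors. Consider the two curves $(Z(n),P(n))$ and $(Z(0),P(n+1))$ in $V'=V\oplus\Qq^{2\ell}$. For each of them, the coefficients of $n,\ldots,n^\ell$ are independent and span an isotropic subspace. By Witt's theorem~\cite[Ch.~III]{Artin}, a linear bijection between isotropic subspaces extends to a symplectic automorphism. So there is an affine symplectic map $\Phi$ of $V'$ with
$$
\Phi(Z(n),P(n))=(Z(0),P(n+1))\quad\text{for all }n.
$$
Write $\Phi$ as a composition of $q$ shears and put $N=4q+3$.

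\textit{Step 2: a polygon.} In the symplectic plane $\Qq^2$ choose $b_0,b_1$ with $\omega(b_1,b_0)=1/\beta$, and put $b_N=-(\beta/\alpha)b_1$. On the side of the line through $b_1,b_N$ opposite to $b_0$, choose rational points so that $b_0,\ldots,b_N$ are the consecutive vertices of a convex polygon. The origin is in its interior. With indices modulo $N+1$, the numbers $\mu_s=\omega(b_{s+1},b_s)$ are positive, and $\mu_N=1/\alpha$. The vector $b_{s+1}/\mu_s+b_{s-1}/\mu_{s-1}$ is parallel to $b_s$, so we may define $k_s$ by
$$
\frac{b_s-b_{s+1}}{\mu_s}+\frac{b_s-b_{s-1}}{\mu_{s-1}}=k_sb_s.
$$
By convexity $k_s>0$, and by construction $k_0=\alpha+\beta$.

Let $w$ move with velocity $b_s$ on the line $\omega(b_s,w)=E_s$, from the line $\omega(b_{s-1},w)=E_{s-1}$ to the line $\omega(b_{s+1},w)=E_{s+1}$. Pairing the last identity with the starting point shows that this leg lasts
\begin{equation}\label{leg}
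D_s=k_sE_s+\frac{E_{s+1}-E_s}{\mu_s}+\frac{E_{s-1}-E_s}{\mu_{s-1}}.
\end{equation}
Put
$$
W(n)=\frac{T(n)-\beta F(n)}{\alpha+\beta},\qquad \gamma=\frac{\eta}{\alpha+\beta}.
$$
By (C3), $W(n+1)-W(n)=F(n)+\gamma$. So $W$ is a polynomial of degree $\ell+1$ with positive leading coefficient. For large $n$, the $n$-th \textit{turn} of $w$ consists of the legs $0,\ldots,N$ with
$$
E_0=W(n),\qquad E_1=W(n)+F(n),\qquad E_2=\cdots=E_N=W(n+1).
$$
Consecutive turns fit together, and~\eqref{leg} gives
$$D_0=(\alpha+\beta)W(n)+\beta F(n)=T(n).$$

\textit{Step 3: the strategies.} The new space is $V'\oplus\Qq^2$, with points $(z,w)$. Each old strategy keeps its offset $o_i$ and gets the vector $((a_i,0),b_0)$. For $1\leq s\leq N$ we add a strategy $s$ with vector $(0,b_s)$ and offset $0$. Turn $n$ starts with $z=(Z(0),P(n))$. During leg $0$ we follow the old path for time $T(n)$, reaching $z=(Z(n),P(n))$. During leg $s\geq1$ we play strategy $s$.

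At each of the $4q$ corners $(s,s+1)$ with $2\leq s\leq N-2$ we may insert a strategy with vector $(v,\frac12(b_s+b_{s+1}))$ and offset $o$. Let $\xi=\omega(v,z)+o$ on arrival. This is a polynomial in $n$ of degree at most $\ell$. If $\xi\equiv0$ we insert nothing. Otherwise, changing the sign of $(v,o)$ if necessary, $\xi>0$ for large $n$.

The inserted strategy ties with $s$ at time $2\xi/\mu_s$ before the corner. We play it from then until it ties with $s+1$, which takes time $4\xi/\mu_s$. The subsequent motion of $w$ is unchanged, and $z$ undergoes the shear given by $(v,o)$ with strength $4/\mu_s$.

A positive definite rational quadratic form in four variables represents every positive rational number~\cite[Ch.~IV]{Serre}. So four consecutive corners, with suitable rational multiples $r_s(v,o)$, produce any prescribed strength $\sum4r_s^2/\mu_s$. We choose the inserted strategies so that their combined effect is $\Phi$. The turn then ends with $z=(Z(0),P(n+1))$, as required.

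\textit{Step 4: the inequalities.} During turn $n$ we have $z=O(n^\ell)$, by (C2), (C3) and boundedness of the velocities. Also, $w$ stays within $O(n^\ell)$ of the boundary of the polygon $\{\max_s\omega(b_s,w)\leq W(n)\}$, whose size is of order $n^{\ell+1}$. For large $n$, therefore, only strategies belonging to the current leg, the adjacent legs or the adjacent corners can compete.

At time $\tau$ of leg $0$, the current score is $W(n)+h(\tau)$, and comparisons among the old strategies are unchanged. The scores of strategies $N$ and $1$ are
$$
W(n)-\tau/\alpha\qquad\text{and}\qquad W(n)+F(n)-(T(n)-\tau)/\beta.
$$
The first is smaller than the current score for $\tau>0$. By (C4), the second is smaller for $\tau<T(n)$. Equality holds at $\tau=0$ and $\tau=T(n)$, respectively, and the best old strategy is unique at both times.

On every other leg, including the inserted ones, the preceding competitors fall and the following competitors rise, linearly and strictly. All new switches occur at ties of exactly two strategies, except the switch from $1$ to $2$, where $\gamma_{12}=\gamma$. Strategy $2$ is entered only from strategy $1$. All new leg lengths are polynomials in $n$ with rational coefficients. Hence (D1)--(D4) hold if the new path starts in the middle of the leg $N$ preceding a sufficiently late turn $n_0$.

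\textit{Step 5: the new clock.} Mark the middle of each leg $N$. At the mark preceding turn $n$, the current score is $W(n)$ and the state is $((Z(0),P(n)),W(n)w_*)$ for a fixed $w_*\in\Qq^2$. This gives (C1) and (C2). Summing~\eqref{leg}, the time to the next mark is
$$
\big(k_0+\tfrac12k_N\big)W(n)+\big(k_1+\cdots+k_{N-1}+\tfrac12k_N\big)W(n+1)-k_1\gamma.
$$
Subtract $W(n_0)$ from all offsets and count turns from $n_0$. Then (C3) holds, with a positive constant term if $n_0$ is large. Between consecutive marks the current score grows by $O(n^\ell)$, and it is constant on the last half leg, whose length is of order $n^{\ell+1}$. So (C4) holds on each such interval when $n_0$ is large, and hence in general by addition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alt}]
In a clock of order $k-1$ we have $F(n)=\Theta(n^{k-1})$ and $T(n)=\Theta(n^k)$. Since $h$ is nondecreasing, $h(\tau)=\Theta(\tau^{1-1/k})$. Now apply Lemma~\ref{lem:imitate}, Lemma~\ref{lem:setup} and~\eqref{gap}.
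\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

With arbitrary initial scores, a bound on one player's number of strategies guarantees Karlin's rate precisely when that bound is at most two. Neither excluding ties nor alternating the moves changes this threshold. For alternating play in games of arbitrary size there is no universal positive exponent.

The initial column scores in Section~\ref{sec:prelim} are quadratic in the label, so they cannot be produced by a history of play of the three rows. It remains open whether a game with three rows can violate Karlin's rate from zero scores without ties. We also do not know whether three columns suffice when initial scores are allowed.

Finally, for $k\geq4$, can a game with only $k$ rows have the rate $t^{-1/k}$ without ties? Theorem~\ref{th:main} answers this for $k=3$, where it matches the rate obtained in~\cite{DP} with adversarial ties.

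\begin{thebibliography}{99}

\bibitem{ALaiW} J. Abernethy, K. A. Lai, and A. Wibisono, \emph{Fast convergence of fictitious play for diagonal payoff matrices}, Proc. SODA, 2021, arXiv:1911.08418.

\bibitem{ALW} J. Abernethy, J. Lazarsfeld, and A. Wibisono, \emph{Arbitrarily slow polynomial convergence of fictitious play}, arXiv:2610.08768, 2026.

\bibitem{Artin} E. Artin, \emph{Geometric algebra}, Interscience, 1957.

\bibitem{BGP} J. P. Bailey, G. Gidel, and G. Piliouras, \emph{Finite regret and cycles with fixed step-size via alternating gradient descent-ascent}, Proc. COLT, 2020.

\bibitem{Berger} U. Berger, \emph{Brown's original fictitious play}, J. Econom. Theory \textbf{135} (2007), 572--578.

\bibitem{Brown} G. W. Brown, \emph{Iterative solution of games by fictitious play}, Activity Analysis of Production and Allocation, Wiley, 1951, pp.~374--376.

\bibitem{DP} C. Daskalakis and Q. Pan, \emph{A counter-example to Karlin's strong conjecture for fictitious play}, Proc. FOCS, 2014, arXiv:1412.4840.

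\bibitem{Kar} S. Karlin, \emph{Mathematical methods and theory in games, programming, and economics}, Addison-Wesley, 1959.

\bibitem{LPSS} J. Lazarsfeld, G. Piliouras, R. Sim, and S. Skoulakis, \emph{Optimism without regularization: constant regret in zero-sum games}, Proc. NeurIPS, 2025.

\bibitem{LPSW} J. Lazarsfeld, G. Piliouras, R. Sim, and A. Wibisono, \emph{Fast and furious symmetric learning in zero-sum games: gradient descent as fictitious play}, Proc. COLT, 2025.

\bibitem{NK} T. Nan and C. Kroer, \emph{Logarithmic regret for alternating mirror descent}, arXiv:2611.05243, 2026.

\bibitem{OvS} G. Ostrovski and S. van Strien, \emph{Piecewise linear Hamiltonian flows associated to zero-sum games: transition combinatorics and questions on ergodicity}, Regul. Chaotic Dyn. \textbf{16} (2011).

\bibitem{Rob} J. Robinson, \emph{An iterative method of solving a game}, Ann. of Math. \textbf{54} (1951), 296--301.

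\bibitem{Serre} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{Sha} H. N. Shapiro, \emph{Note on a computation method in the theory of games}, Comm. Pure Appl. Math. \textbf{11} (1958), 587--593.

\bibitem{Wang} Y. Wang, \emph{Tie-breaking agnostic lower bound for fictitious play}, arXiv:2507.09902, 2025.

\end{thebibliography}

\appendix
\section{Upper bound lemmas}\label{sec:upper}

Fix a nonzero game $A$ and any play under either rule, and let $K=\max|A_{ij}|$. Constants below depend only on $A$. The \textit{gain} of an interval of rounds $[s,t)$ is $H_t-H_s$. A single round changes the height by at most $2K$.

We use Robinson's basic observation~\cite{Rob}: a strategy played in $[s,t)$ has a score within $2K(t-s)$ of the best one, both at time $s$ and at time $t$. We say that a mixed strategy \textit{equalizes} a set of the opponent's strategies if they all have the same payoff against it.

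\begin{lem}\label{lem:blocks}
Let $S$ be the set of strategies used by one player in an interval of length $L$. Suppose that no mixture of the strategies used by the opponent in that interval equalizes $S$. Suppose also that every subinterval of length $l$ omitting a member of $S$ has gain $O(l^\epsilon)$, where $\epsilon\in\{\frac12,\frac23\}$. Then the gain of the interval is at most $O(L^\epsilon)$.
\end{lem}

\begin{proof}
Cut the interval, from the left, into minimal pieces in which all of $S$ is played, and a remainder. A piece without its last round omits a member of $S$, as does the remainder. So a piece or remainder of length $l$ gains at most $O(l^\epsilon)$.

By compactness there is $\rho>0$ such that, over any $r$ rounds of the interval, the increments of two scores in $S$ differ by at least $\rho r$. At the end of a piece of length less than $2l$, the scores in $S$ differ by at most $4Kl$. Hence the ends of all pieces with length in $[l,2l)$ lie within $8Kl/\rho$ of each other, and there are at most $1+8K/\rho$ such pieces. Sum over the powers of two $l\leq L$.
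\end{proof}

\begin{lem}\label{lem:upper}
Let $r\in\{1,2,3\}$. If at most $r$ rows are played in $[s,t)$, then $H_t-H_s\leq C(t-s)^{1-1/r}$.
\end{lem}

\begin{proof}
Suppose first that only row $i$ is played, and let $Q=\sum_{\tau=s}^{t-1}A_{ij_\tau}$. Then $\max u_t-\max u_s\leq Q+2K$. The column $j_{\tau+1-\sigma}$ minimizes $v_{\tau+1}$, so
$$
\min v_{\tau+1}-\min v_\tau\geq A_{i,j_{\tau+1-\sigma}}.
$$
Summing gives $\min v_t-\min v_s\geq Q-2K$, and the gain is at most $4K$.

For $r\geq2$ we use induction on $r$ and then on the number of columns played. Let $I$ and $J$ be the sets of rows and columns played, with $|I|=r$. If no mixture of $I$ equalizes $J$, apply Lemma~\ref{lem:blocks} with $S=J$. So suppose that a mixture $p$ of $I$ equalizes $J$.

Let $G=H_t-H_s$, which we may assume larger than any given constant. Let $s'$ be the last time in $[s,t]$ with $H_{s'}\leq H_s+G/2$. Then
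\begin{equation}\label{high}
H_\tau\geq H_s+G/2-2K\qquad(s'\leq\tau\leq t).
\end{equation}
Cut $[s',t)$ into pieces of length $l=\lfloor G/(16K)\rfloor$, the last one possibly shorter. We claim that each piece gains at most $O(l^\epsilon)$, where $\epsilon=1-1/(r-1)$.

This holds by induction if the piece omits a row of $I$. So consider a piece that starts at time $\tau$ and uses all of $I$. Suppose that some mixture $q$ of its columns equalizes $I$. Both $p\cdot u$ and $q\cdot v$ then increase by $p^\top Aq$ in every round of $[s,t)$. By Robinson's observation,
$$
H_\tau-4Kl\leq p\cdot u_\tau-q\cdot v_\tau=p\cdot u_s-q\cdot v_s\leq H_s,
$$
which contradicts~\eqref{high}. Hence there is no such $q$.

If $r=3$, the claim now follows from Lemma~\ref{lem:blocks} with $S=I$. If $r=2$, all columns of the piece strictly favour the same row of $I$. The row then changes at most once, and the gain is at most $8K$. This proves the claim.

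Adding over the pieces, we get
$$
\frac G2\leq C\Big(\frac{t-s}{l}+1\Big)l^\epsilon.
$$
Since $l$ is of order $G$ and $\epsilon<1$, it follows that $G^{2-\epsilon}\leq C(t-s)$. Finally, $2-\epsilon=r/(r-1)$.
\end{proof}

\end{document}
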